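# On the removability of metrically thin sets in generic CR manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merker and Porten proved that a closed subset $E$ of a $\mathcal C^{2,\alpha}$ generic manifold $M$ is wedge removable and $L^1$-removable when its Hausdorff measure of dimension $\dim M-2$ vanishes and both $M$ and $M\setminus E$ are globally minimal. We give a short proof. An analytic disc attached to $M$ along only half of its boundary can be moved off $E$ while an interior point stays fixed, and the variations which do this are explicit. Hence no exceptional set appears in the wedge, and partial indices are not needed. For wedge removability, the hypothesis on $M\setminus E$ is not used.

## 1. Introduction and statement of results

We give a short proof of the theorem of Merker and Porten [MP] on metrically thin singularities in CR manifolds of arbitrary codimension. We begin with the terminology.

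Throughout, $M\subset\mathbb C^N$ is a connected generic submanifold of CR dimension $m\ge1$ and codimension $n\ge1$. Thus $N=m+n$ and $d:=\dim M=2m+n$. The *CR orbit* of a point is the set reached from it by successive flows of $\mathcal C^1$ sections of $T^cM$. A manifold with only one orbit is *globally minimal*.

A *wedge* at $p\in M$ in the direction $\eta\in\mathbb C^N/T_pM$ is a set $M'+C$, where $M'$ is a neighborhood of $p$ in $M$ and $C$ is a truncated open cone around a nonzero representative of $\eta$. For $\eta=0$ it is a neighborhood of $p$ in $\mathbb C^N$. An open set is *wedgelike* and *attached* to an open set $U\subset M$ if it contains a wedge at every $p\in U$, in a direction $\eta(p)$ which is continuous in $p$. This is the definition of [M2, Definition 3.1] and of [MP1], to which [MP] refers (see Remark 2.4).

Let $E\subset M$ be closed. It is *$\mathcal W$-removable* if each wedgelike domain $\mathcal W_1$ attached to $M\setminus E$ has the following property. There are a wedgelike domain $\mathcal W_2$ attached to $M$ and a wedgelike open set $\mathcal W_3\subset\mathcal W_1\cap\mathcal W_2$ attached to $M\setminus E$ such that $f|_{\mathcal W_3}$ extends holomorphically to $\mathcal W_2$ for all $f\in\mathcal O(\mathcal W_1)$. The set $E$ is *$L^1$-removable* if a function in $L^1_{\rm loc}(M)$ is CR on $M$, as a distribution, whenever it is CR off $E$. We write $H^k$ for Hausdorff measure.

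**Theorem 1.1.** *Let $M$ be globally minimal and of class $\mathcal C^{2,\alpha}$, $0<\alpha<1$. Let $E\subset M$ be closed, with $H^{d-2}(E)=0$.*

**(a)** *$E$ is $\mathcal W$-removable.*

**(b)** *If $M\setminus E$ is globally minimal, $E$ is also $L^1$-removable.*

This is [MP, Theorem 1.1], where $M\setminus E$ is assumed globally minimal in (a) as well. For hypersurfaces the result goes back to Lupacciolu, Stout and Chirka (see [CS]). Dinh and Sarkis [DS] treated higher codimension when the convex hull of the values of the Levi form has interior points. Part (b) was first proved in [MP2], through an extension theorem on domains foliated by holomorphic curves. The subject is surveyed in [MP3, Part VI]. The application in [MP] to CR-meromorphic functions follows from Theorem 1.1 as explained there.

The proof in [MP] fills a wedge with pieces of discs, one through each point. The discs whose boundaries meet $E$ leave an exceptional set which is too large to be removable for metric reasons. To remove it, the authors attach a disc to a family of maximally real manifolds, compute and raise the partial indices, and apply Globevnik's perturbation theory [G]. Dinh and Sarkis instead use many discs through each point, and show that those which miss $E$ form a dense connected set. This requires a rank condition, which they derive from the Levi form.

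We follow the strategy of Dinh and Sarkis. The new observation is that *the rank condition is automatic once half of the boundary may leave $M$*. If $X$ is an infinitesimal variation of such a disc and $\kappa$ is a holomorphic function which is real on the attached half, then $\kappa X$ and $\kappa^2X$ are variations too, and these suffice (Section 4, Step 1).

Several other ingredients are borrowed. Pushing an arc of the boundary off $M$ is due to Tumanov [Tu]. Multipliers which are real on an arc occur in [MP, Section 6], where they raise indices. The choice of a point behind a wall, the initial disc, the deformation of $M$ into the given wedge and the plan of deducing (b) from wedge extension come from [M2], [MP1] and [MP].

Part (a) uses only textbook analysis. In particular it needs neither an edge-of-the-wedge theorem nor sharp regularity for Bishop's equation. For (b) we quote, as [MP] does, the extension theorem for CR functions without singularities (Theorem 6.1). Section 2 reduces (a) to a local statement, Section 3 prepares the discs, Sections 4 and 5 prove the local statement, and Section 6 proves (b).

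## 2. Localization

By smoothing the orthogonal bundle, choose a $\mathcal C^{2,\alpha}$ subbundle $\nu\subset M\times\mathbb C^N$ complementary to $TM$. The map $(x,v)\mapsto x+v$ identifies a neighborhood of its zero section with a neighborhood of $M$. For $D\subset\nu$, let $D_x$ be the fibre over $x$, and put $\Gamma(D)=\bigcup_{t>0}tD$.

A *sector* over an open set $U\subset M$ is an open subset $D$ of this neighborhood which projects onto $U$, satisfies $tD\subset D$ for $0<t\le1$, and has convex cones $\Gamma(D)_x$. It is *convex* if the fibres $D_x$ are convex. Sectors are a variant of the tuboids of [BI].

Every compact $K\subset\Gamma(D)$ satisfies $tK\subset D$ for small $t>0$. Hence the fibres of $D$ are connected, and $D$ is connected if $U$ is. A partition of unity gives a continuous section of $\Gamma(D)$, so sectors are wedgelike. Conversely, a wedgelike set with direction field $\eta$, viewed as a section of $\nu$, contains the convex sector
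$$\{(x,tv):\ 0<t<\delta(x),\ |v-\eta(x)|<\delta(x)\}\tag{2.1}$$
if the continuous function $\delta>0$ is small enough.

We shall often use that a closed set of zero $H^{k-1}$ measure in a connected $k$-manifold has a dense connected complement [C, Appendix A6].

**Lemma 2.1.** *Every sector $D$ contains a convex sector $\Omega$ with $\Gamma(\Omega)=\Gamma(D)$.*

*Proof.* Let $\operatorname{co}$ denote the fibrewise convex hull. It takes compact subsets of $\Gamma(D)$ to compact subsets of $\Gamma(D)$. Choose increasing compact sets $K_j=\operatorname{co}K_j\subset\Gamma(D)$ whose interiors cover $\Gamma(D)$. Starting from $S_0=\emptyset$, choose $\varepsilon_j\downarrow0$ so that
$$S_j:=\operatorname{co}(S_{j-1}\cup\varepsilon_jK_j)\subset D.$$
To see that this is possible, write a point of $S_j$ as $sa+(1-s)\varepsilon_jb$, with $a\in S_{j-1}$, $b\in K_j$ and $0\le s\le1$. If $s$ and $\varepsilon_j$ are below some $\delta>0$, it is a small multiple of a point of $\operatorname{co}(S_{j-1}\cup K_j)$, so it lies in $D$. If $s\ge\delta$, it is within $O(\varepsilon_j)$ of the compact set $[\delta,1]S_{j-1}\subset D$. Now take $\Omega=\operatorname{co}\bigcup_j\varepsilon_j\operatorname{int}K_j$. $\square$

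Call $p\in E$ a *wall point* if there is a real $\mathcal C^1$ function $h$ near $p$ in $M$ such that $h\le0$ on $E$, $h(p)=0$, and $dh(p)$ is not zero on $T^c_pM$. The next lemma is Bony's invariance argument [B].

**Lemma 2.2.** *If $M$ is globally minimal, every nonempty closed set $E\ne M$ has a wall point.*

*Proof.* Suppose there is none. In a chart, let $\gamma$ be an integral curve of a $\mathcal C^1$ section $L$ of $T^cM$, with $\gamma(0)\in E$, and put $\delta(t)=\operatorname{dist}(\gamma(t),E)^2$. Let $p\in E$ be nearest to $\gamma(t)$. Taking $h=\delta(t)-|\cdot-\gamma(t)|^2$ shows that $L(p)\perp\gamma(t)-p$. So the upper right derivative of $\delta$ is at most
$$2\langle L(\gamma(t))-L(p),\gamma(t)-p\rangle\le{\rm const}\cdot\delta(t).$$
Hence $\delta\equiv0$. Thus $E$ is a union of orbits, which is absurd. $\square$

Here is the local statement.

**Theorem 2.3.** *Let $M$ be of class $\mathcal C^{2,\alpha}$, let $E\subset M$ be closed with $H^{d-2}(E)=0$, and let $p$ be a wall point of $E$. Let $\Omega$ be a convex sector over $M\setminus E$. Then there is a convex sector $\Omega^*$ over a connected neighborhood $V$ of $p$ such that $\Gamma(\Omega^*)_x\supset\Gamma(\Omega)_x$ for $x\in V\setminus E$, and every $f\in\mathcal O(\Omega)$ extends holomorphically to $\Omega\cup\Omega^*$.*

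*Proof of Theorem 1.1 (a).* Choose a sector $\mathcal W_3\subset\mathcal W_1$ over $M\setminus E$. Consider the sectors $D\supset\mathcal W_3$ to which all functions in $\mathcal O(\mathcal W_3)$ extend. They are connected, so the extensions are unique, and the union of a chain of such sectors is another one. By Zorn's lemma there is a maximal $D$. Its base is $M\setminus E'$ for some closed $E'\subset E$.

Suppose $E'\ne\emptyset$. Apply Theorem 2.3 at a wall point of $E'$ to the sector $\Omega\subset D$ of Lemma 2.1. The set $D\cap\Omega^*$ is a sector over $V\setminus E'$, hence connected, so the extensions to $D$ and to $\Omega^*$ agree on it. The union $D\cup\Omega^*$ is a sector, which contradicts maximality. Thus $E'=\emptyset$, and we take $\mathcal W_2=D$. $\square$

*Remark 2.4.* The continuity of $\eta$ is not repeated in the definition printed in [MP]. It is used there to push $M\setminus E$ into $\mathcal W_1$, and it cannot be omitted. Let $M$ be a small cap of the unit sphere of $\mathbb C^2$ about $p=(1,0)$, let $E=\{p\}$, and let $U_\pm=\{z\in M:\pm2\operatorname{Im}z_1>-|z-p|\}$. Choose distinct linear forms $\ell_k\to z_1$, all close to $z_1$, such that the lines $\{\ell_k=1\}$ cut $M$ in small circles outside $\overline{U_+}$. Put
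$$f=(1+\sqrt{z_1})^{-1}+\sum_k2^{-k}(1-\sqrt{\ell_k})^{-1}.$$
Take the principal roots on a thin inner collar of $U_+$ and the opposite roots on a thin outer collar of $U_-$. Join the collars by a thin tube winding once around $\{z_1=0\}$. The resulting domain contains a wedge at each point of $M\setminus E$, and $f$ is holomorphic on it. But on either side of $M$, the only candidate for an extension has poles accumulating at $p$.

## 3. Analytic discs

Let $\Delta$ be the unit disc. A *disc* is a continuous map $\overline\Delta\to\mathbb C^N$ which is holomorphic in $\Delta$. Split the circle into the closed arcs
$$I=\{\operatorname{Re}\tau\le0\},\qquad J=\{\operatorname{Re}\tau\ge0\}.$$
Fix a smooth $\chi:\partial\Delta\to[0,1]$ which vanishes on $J$ but not identically. Let $\kappa\in\mathcal O(\Delta)\cap\mathcal C^\infty(\overline\Delta)$ satisfy $\operatorname{Im}\kappa=\chi$ on $\partial\Delta$ and $\kappa(1)=0$. By the maximum principle and Hopf's lemma,
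$$\kappa(J)\subset\mathbb R,\qquad \operatorname{Im}\kappa>0\ \text{ in }\Delta,\qquad \operatorname{Im}\kappa'(1)<0.\tag{3.1}$$

Let $E$ and $p$ be as in Theorem 2.3. Choose affine coordinates $(w,z)\in\mathbb C^m\times\mathbb C^n$ with $p=0$ and $T_0M=\{\operatorname{Im}z=0\}$. Parametrize $M$ by $u=(w,\operatorname{Re}z)\in\mathbb R^d$, and parametrize each fibre of $\nu$ by the component $v\in\mathbb R^n$ of its vectors along $\operatorname{Im}z$. This gives $\mathcal C^{2,\alpha}$ coordinates $(u,v)$ near $0\in\mathbb C^N$, with $dv(0)=\operatorname{Im}dz$. We regard $E$ as a subset of $u$-space and fix a small closed ball $B$ about $0$ there. For $\psi\in\mathcal C^{2,\alpha}(B,\mathbb R^n)$, put
$$\rho_\psi=v-\psi(u),\qquad M^\psi=\{\rho_\psi=0\}.$$

As in [BRT], we solve Bishop's equation by the inverse function theorem. Fix $0<\beta<\alpha$ and work in the Banach space of discs $A=(W,Z)$ of class $\mathcal C^{1,\beta}$. Consider the map
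$$(A,\psi)\longmapsto(\omega,a,\varphi,\psi),\qquad \omega=W-W(1),\quad a=u(A(1)),\quad\varphi=\rho_\psi\circ A|_{\partial\Delta}.$$
It is $\mathcal C^1$ near $0$. Indeed, the first derivatives of $\rho_\psi$ are $\mathcal C^{1,\alpha}$, and composition with a $\mathcal C^{1,\alpha}$ function is continuous on $\mathcal C^{1,\beta}$ because $\beta<\alpha$. The differential at $0$ is invertible: by Privalov's theorem, $\operatorname{Im}Z|_{\partial\Delta}$ can be prescribed freely in $\mathcal C^{1,\beta}$, and it determines $Z$ up to a real constant.

We obtain discs $A(\omega,a,\varphi,\psi)$ which depend $\mathcal C^1$-smoothly on four data, each of norm less than some $\varepsilon_0$. We call them *small*. Those with $\omega=0$ and $\varphi=0$ are constant. Put
$$X_j=\partial A/\partial a_j,\qquad e(A)=-d\rho_\psi(A(1))\,A'(1)\in\mathbb R^n.$$
After decreasing $\varepsilon_0$, all small discs have the following two properties.

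**(A)** For every $\zeta\in\overline\Delta$, the vectors $X_1(\zeta),\dots,X_d(\zeta)$ span $\mathbb C^N$ over $\mathbb C$, and $\|\partial_a u(A(\zeta))-{\rm Id}\|<1/2$.

**(B)** The map $\mathbb R^n\ni t\mapsto e(A(\omega,a,\varphi+\chi t,\psi))$ has invertible derivative at $t=0$.

Both conditions are open, so it suffices to check them when all the data vanish. There the $X_j$ are constant and form the standard basis of $T_0M$. The variation of $A$ in the direction $\varphi=\chi t$ is $(0,\kappa t)$, so the variation of $e$ is $-\operatorname{Im}\kappa'(1)\,t$.

We need two general lemmas. A family of holomorphic germs is called *continuous* if its base points vary continuously and its members are, locally in the parameter, germs of one function. On a connected parameter space, a continuous family with a fixed base point is constant. The first lemma is a form of the continuity principle; compare [J2] and [LP].

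**Lemma 3.1.** *Let $\Omega\subset\mathbb C^N$ be open and $f\in\mathcal O(\Omega)$. In the space of discs with the uniform norm, let $\mathcal U$ be a component of $\{A:A(\partial\Delta)\subset\Omega\}$ which contains a constant disc. There is a continuous family of germs $F_A$ at $A(0)$, $A\in\mathcal U$, equal to the germ of $f$ for constant $A$, with*
$$F_A(A(0))=\mu(A):=\frac1{2\pi}\int_0^{2\pi}f(A(e^{i\theta}))\,d\theta.$$

*Proof.* The function $\mu$ is holomorphic on $\mathcal U$, and near a constant disc it equals $f(A(0))$. For each disc $X$ with $X(0)=0$, the holomorphic function $A\mapsto d\mu(A)X$ therefore vanishes on an open set, hence on $\mathcal U$. So on any ball in $\mathcal U$, the value $\mu(A)$ depends only on $A(0)$. Put $F_A(q)=\mu(A+q-A(0))$. $\square$

**Lemma 3.2.** *Let $Q$ be a domain in a real Banach space, and let $S$ be $J$ or $\partial\Delta$. Let $G:Q\times\partial\Delta\to\operatorname{int}B$ be $\mathcal C^1$, with $G(\cdot,\tau)$ a submersion for each $\tau\in S$. Then the set of $q\in Q$ with $G(q,S)\cap E=\emptyset$ is open, dense and connected. It has full measure if $\dim Q<\infty$.*

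*Proof.* Openness is clear. Suppose $\dim Q=k<\infty$. Then $G^{-1}(E)\cap(Q\times S)$ is locally diffeomorphic to a subset of $E\times\mathbb R^{k+1-d}$. So this set and its projection to $Q$ have zero $H^{k-1}$ measure, which proves the claim.

In general, since $S$ is compact, each point of $Q$ has a ball $Q'$ around it and a finite-dimensional subspace $\Lambda$ on which $\partial_qG(q,\tau)$ is surjective for all $(q,\tau)\in Q'\times S$. Any two points of $Q'$ lie in a finite-dimensional affine subspace containing the direction $\Lambda$. The first case applies to its intersection with $Q'$. So our set is dense and connected in each $Q'$, hence in $Q$. $\square$

## 4. Proof of Theorem 2.3, part I

In this section we fix $\psi$ with $\|\psi\|<\varepsilon_0$ and $(u,\psi(u))\in\Omega$ for all $u\in B\setminus E$. We also fix $f\in\mathcal O(\Omega)$. Let $\mathcal P$ be the set of small discs with
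$$A(J)\subset M^\psi,\qquad A(I)\subset\Omega.$$
In terms of the data, $\mathcal P$ is an open subset of the Banach space $\{(\omega,a,\varphi):\varphi|_J=0\}$. Call $A\in\mathcal P$ *good* if $u(A(J))\cap E=\emptyset$. A good disc has its whole boundary in $\Omega$.

By (A) and Lemma 3.2, the small discs with $\varphi=0$ and $u(A(\partial\Delta))\cap E=\emptyset$ form a dense connected subset of $\{\varphi=0\}$. They belong to $\mathcal P$ and include constant discs. Hence $\mathcal P\cap\{\varphi=0\}$ is connected. Let $\mathcal P_0$ be the component of $\mathcal P$ which contains it.

Let $P_r$ be the Poisson kernel at $r\in(0,1)$, and let $d\tau$ be normalized arc length.

**Main Lemma 4.1.** *There is a continuous family of germs $F_{A,r}$ at $A(r)$, defined for all $(A,r)\in\mathcal P_0\times(0,1)$, such that for every good $A$:*

**(i)** $F_{A,r}(A(r))=\int_{\partial\Delta}P_r(\tau)f(A(\tau))\,d\tau$;

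**(ii)** *if $r$ is close to $1$, then $A(r)\in\Omega$ and $F_{A,r}$ is the germ of $f$.*

*Proof.* There are three steps.

**Step 1: The rank condition.** We claim that for $r\in(0,1)$ and $\tau\in J$, the map
$$\mathcal P\to\mathbb C^N\times M^\psi,\qquad A\mapsto(A(r),A(\tau))$$
is a submersion.

The tangent space $T_A\mathcal P$ consists of the $\mathcal C^{1,\beta}$ discs $X$ which are tangent to $M^\psi$ along $A|_J$. It contains the $X_j$. It is stable under multiplication by $\kappa$, because $\kappa$ is real on $J$. Since $\kappa(r)\notin\mathbb R$, property (A) shows that the values at $r$ of the $X_j$ and $\kappa X_j$ span $\mathbb C^N$ over $\mathbb R$. Next,
$$g=(\kappa-\kappa(r))\,(\kappa-\overline{\kappa(r)})$$
is a real polynomial in $\kappa$ which vanishes at $r$ and is positive on $J$. The variations $gX_j\in T_A\mathcal P$ therefore vanish at $r$, and by (A) they span $T_{A(\tau)}M^\psi$ at $\tau$. This proves the claim.

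**Step 2: Good discs.** By Lemma 3.2, the good discs form a dense connected open subset of $\mathcal P_0$, which contains a constant disc. Let $m_r(\zeta)=(\zeta+r)/(1+r\zeta)$. For good $A$, Lemma 3.1 provides a continuous family $F_{A,r}:=F_{A\circ m_r}$ which satisfies (i).

For (ii), join $A$ to a constant disc by a path of good discs $A_s$. If $r$ is close to $1$, the path $s\mapsto A_s(r)$ stays in $\Omega$. Along it, the germs $F_{A_s,r}$ and the germs of $f$ are two analytic continuations. They agree at the constant disc, hence everywhere.

**Step 3: All discs.** Near any point of $\mathcal P_0\times(0,1)$, choose a $\mathcal C^1$ chart in which the submersion $(A,r)\mapsto A(r)$ is a projection $Y\times Q\to Y$. Here $Y$ is a ball in $\mathbb C^N$ and $Q$ is a ball in a Banach space.

By Step 1, Lemma 3.2 applies to $u(A(\tau))$ on *every* fibre $\{q\}\times Q$. So the pairs $(A,r)$ in this fibre with $A$ good form a nonempty connected set, and they all carry the same germ $F_q$. Goodness is an open condition, so $F_q$ is continuous in $q$. This extends the family continuously to $Y\times Q$. The extensions from different charts agree, because good discs are dense. $\square$

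## 5. Proof of Theorem 2.3, part II

It remains to fill a wedge with points $A(r)$, uniformly in $\psi$. None of the choices below depends on $f$.

**Step 1: Deformations of $M$.** Let $\Psi$ be the set of $\psi\in\mathcal C^{2,\alpha}(B,\mathbb R^n)$ which vanish on $E$ and satisfy $2\psi(u)\in\Omega_u$ for $u\notin E$. It is convex and stable under multiplication by numbers in $(0,1]$.

To construct elements of $\Psi$, take a smooth locally finite partition of unity $(\theta_j)$ off $E$, with small compact supports. Choose vectors $v_j$ which lie in $\Omega_u$ for all $u\in\operatorname{supp}\theta_j$. Then $\sum c_j\theta_jv_j\in\Psi$ if the numbers $c_j\in(0,1/2]$ decrease fast enough. At a given $u\notin E$ we may arrange that $\theta_1(u)=1$, with $v_1\in\Omega_u$ arbitrary. Thus
$$\text{every vector of }\Gamma(\Omega)_u\text{ is a positive multiple of some }\psi(u),\ \psi\in\Psi.\tag{5.1}$$
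Fix one $\psi_0\in\Psi$.

**Step 2: A family in $\mathcal P_0$.** Let $h$ be a wall function at $p$. Choose $b\in\mathbb C^m$ with $dh(0)(\xi b,0)=\operatorname{Re}\xi$ for all $\xi\in\mathbb C$. Put
$$\omega_0=\varepsilon_1(1-\zeta)b,\qquad A_0=A(\omega_0,0,0,0)=(\omega_0,0)+o(\varepsilon_1).$$
On $I$ we have $h\circ A_0\ge\varepsilon_1+o(\varepsilon_1)$. Fix $\varepsilon_1>0$ so small that $A_0(I)\cap E=\emptyset$.

Let $\sigma=\psi_0\circ u\circ A_0$ on $\partial\Delta$. By compactness there is $\delta>0$ such that
$$2(\sigma(\tau)+t)\in\Omega_u\quad\text{whenever }\tau\in I,\ |t|\le\delta,\ |u-u(A_0(\tau))|\le\delta.\tag{5.2}$$
Choose $\lambda\in(0,1/2)$ so small that the discs
$$A(\omega_0,a,\lambda'\chi(\sigma+t),\psi),\qquad |a|,\|\psi\|\le\lambda,\quad0\le\lambda'\le\lambda,\quad|t|\le\delta,$$
are small and satisfy $|u\circ A-u\circ A_0|\le\delta$.

Let $\psi\in\Psi$ and $\tau\in I$. The $v$-coordinate of $A(\tau)$ is the midpoint of $2\psi(u)\in\Omega_u$ and $2\lambda'\chi(\tau)(\sigma(\tau)+t)\in\overline{\Omega_u}$, so $A(\tau)\in\Omega$. Hence these discs belong to $\mathcal P$. Letting $\lambda'$ decrease to $0$ shows that they belong to $\mathcal P_0$. We keep those with $\lambda'=\lambda$ and call them $A^\psi_{a,t}$.

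**Step 3: A wedge on each $M^\psi$.** For $A=A^\psi_{a,t}$ and small $s>0$, put
$$\Theta_{\psi,s}(a,t)=\big(u(A(1-s)),\ s^{-1}\rho_\psi(A(1-s))\big).$$
Since $\rho_\psi(A(1))=0$, the second component is the mean of $-d\rho_\psi(A)A'$ over $[1-s,1]$. So $\Theta$ and its derivative in $(a,t)$ are continuous in all variables up to $s=0$, where $\Theta=(a,e(A))$. By (B), the derivative of $\Theta_{0,0}$ at $0$ is invertible.

Apply the inverse function theorem with parameters. It gives a neighborhood of $0$, a product of open balls $V\times T$ about $\Theta_{0,0}(0)$, and $s_0\in(0,\lambda)$ with the following property. For $\|\psi\|<s_0$ and $0\le s<s_0$, the map $\Theta_{\psi,s}$ is injective on that neighborhood and has an inverse on $V\times T$, jointly continuous in all variables. Put
$$C=\{sv:0<s<s_0,\ v\in T\},\qquad\mathcal W^\psi=\{(u,v):u\in V,\ v\in\psi(u)+C\}.$$
The set $C$ is open, convex and independent of $\psi$.

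Let $\psi\in\Psi':=\{\psi\in\Psi:\|\psi\|<s_0\}$. Given $u\in V$ and $c\in C$, the numbers $s\in(0,s_0)$ with $c/s\in T$ form an interval. For each of them, $(a,t)=\Theta_{\psi,s}^{-1}(u,c/s)$ gives a disc with $A(1-s)=(u,\psi(u)+c)$. The germ $F_{A,1-s}$ is continuous in $(u,c,s)$, and therefore independent of $s$. These germs define a function $F^\psi\in\mathcal O(\mathcal W^\psi)$.

By Lemma 3.2, some $(a,t)\in\Theta_{\psi,0}^{-1}(V\times T)$ gives a good disc. By Main Lemma 4.1 (ii), $F^\psi=f$ near $A(1-s)$ for small $s$. The open set $\mathcal W^\psi\cap\Omega$ is connected, since it projects onto $V\setminus E$ with convex fibres. Hence
$$F^\psi=f\quad\text{on }\mathcal W^\psi\cap\Omega.\tag{5.3}$$

**Step 4: The sector $\Omega^*$.** Put $\Omega^*=\bigcup_{\psi\in\Psi'}\mathcal W^\psi$. This is a convex sector over $V$. It contains $V\times C$, because $C$ is open and $\Psi'$ has arbitrarily small elements. For $u\in V\setminus E$, the closure of the open convex cone $\Gamma(\Omega^*)_u$ contains the open set $\Gamma(\Omega)_u$ by (5.1). So $\Gamma(\Omega^*)_u$ itself contains it.

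Fix $(u,v)\in\Omega^*$ with $u\notin E$. The $\psi\in\Psi'$ with $(u,v)\in\mathcal W^\psi$ form a convex set. If $\psi'$ is close to $\psi$ in this set, the convex fibre $(\psi(u)+C)\cap(\psi'(u)+C)$ meets $\Omega_u$. By (5.3) and continuation along this fibre, $F^\psi$ and $F^{\psi'}$ have the same germ at $(u,v)$. The germ is thus locally constant in $\psi$, hence constant.

So the functions $F^\psi$ agree over $V\setminus E$, and by continuity over $V$. By (5.3) they extend $f$ to $\Omega\cup\Omega^*$. This proves Theorem 2.3 and Theorem 1.1 (a). $\square$

## 6. Proof of $L^1$-removability

We use the extension theorem of Merker [M1] and Jöricke [J1], which builds on work of Trépreau and Tumanov. For its version with integrable boundary values, see [MP1, Introduction and Section 1] and [MP3, Part V].

**Theorem 6.1.** *Let $O$ be a globally minimal $\mathcal C^{2,\alpha}$ generic manifold, and let $f\in L^1_{\rm loc}(O)$ be CR. Then $f$ is the $L^1_{\rm loc}$ boundary value of a function $F$ holomorphic in a wedgelike domain attached to $O$. That is, the wedges $M'+C$ can be chosen so that $\int_{M'}|F(x+c)-f(x)|\,dx\to0$ as $c\to0$ in $C$.*

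Let $f\in L^1_{\rm loc}(M)$ be CR on the globally minimal manifold $M\setminus E$.

**Step 1: Reduction to a wall point.** Let $U$ be the largest open set on which $f$ is CR, and let $O$ be the CR orbit of $U$ containing $M\setminus E$. An orbit with interior points is open, so $O$ is a globally minimal manifold. Replace $E$ by its closed subset $M\setminus O$.

If $E$ is not empty, it has a wall point $p$. It suffices to prove that $f$ is CR near $p$. Indeed, then $p\in U$, and a short integral curve of $T^cM$ along which $h$ increases leads from $p$ into $O$. This gives the contradiction $p\in O$.

**Step 2: Boundary values in a sector.** Take $F$ from Theorem 6.1, and restrict it to a sufficiently narrow sector $\Omega$ of the form (2.1). For compact $K\subset\Omega$ put
$$R_K(\varepsilon)=\int\sup_{v\in K_x}|F(x+\varepsilon v)-f(x)|\,dx,$$
where the integral is over the projection of $K$. Then
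$$R_K(\varepsilon)\to0\ \text{ as }\varepsilon\to0,\qquad R_K\text{ is bounded on }(0,1].\tag{6.1}$$
To see this, work locally. A ball of radius comparable to $\varepsilon$ about $x+\varepsilon v$ is covered by points $x'+\varepsilon c$. Here $x'\in M'$ satisfies $|x'-x|\le{\rm const}\cdot\varepsilon$, and $c$ runs through a fixed bounded $n$-dimensional slice $\Sigma$ of the cone, transverse to $M$. The mean value inequality gives
$$|F(x+\varepsilon v)-f(x)|\le{\rm const}\cdot\varepsilon^{-d}\int_\Sigma\int_{|x'-x|\le{\rm const}\cdot\varepsilon}|F(x'+\varepsilon c)-f(x)|\,dx'\,dc.$$
Integrate in $x$, and use Theorem 6.1 and the continuity of translations in $L^1$. This gives the limit in (6.1), and the bound follows by compactness.

**Step 3: Passage to the edge.** Extend $F$ to $\Omega\cup\Omega^*$ as in Section 5, whose notation we keep. For small $\varepsilon\ge0$ write
$$A_a^\varepsilon=A_{a,0}^{\varepsilon\psi_0},\qquad u^\varepsilon_\tau(a)=u(A^\varepsilon_a(\tau)).$$
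Choose a ball $V_0$ about $0$ such that $\Theta_{\varepsilon\psi_0,1-r}(a,0)\in V\times T$ for $a\in V_0$, small $\varepsilon$ and $r$ close to $1$. In particular $A_a^0(r)\in V\times C\subset\Omega^*$. By (A), the maps $u_\tau^\varepsilon$ are uniformly bi-Lipschitz. So $f\circ u^\varepsilon_\tau\in L^1(V_0)$ depends continuously on $(\varepsilon,\tau)$. Also $u_1^\varepsilon$ is the identity.

By Lemma 3.2, the $a\in V_0$ with $u(A^0_a(J))\cap E=\emptyset$ form an open set of full measure. Let $S$ be a compact subset of it. For $a\in S$ and small $\varepsilon>0$ the disc $A_a^\varepsilon$ is good. Main Lemma 4.1 (i) then gives, with norms taken in the variable $a$,
$$\|F(A_a^\varepsilon(r))-f(a)\|_{L^1(S)}\le\int_{\partial\Delta}P_r(\tau)\,\|F(A^\varepsilon_a(\tau))-f(a)\|_{L^1(S)}\,d\tau.$$

For $\tau\in J$ we have $A^\varepsilon_a(\tau)=(u,\varepsilon\psi_0(u))$, where $u=u^\varepsilon_\tau(a)$ stays in a compact set disjoint from $E$. By (6.1), the norm under the integral tends to $\|f\circ u^0_\tau-f\|_{L^1(S)}$ as $\varepsilon\to0$, uniformly in $\tau$.

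For $\tau\in I$ we have $A_a^\varepsilon(\tau)=(u,(\varepsilon+\lambda\chi(\tau))v)$, with $v$ on the segment from $\psi_0(u)$ to $\sigma(\tau)$. By (5.2), the point $(u,v)$ stays in a fixed compact subset of $\Omega$. So by (6.1) the norm is bounded independently of $\tau$, $\varepsilon$ and $S$.

Let $\varepsilon\to0$, and then let $S$ exhaust $V_0$ up to a null set. We obtain
$$\|F(A^0_a(r))-f(a)\|_{L^1(V_0)}\le\int_JP_r(\tau)\,\|f\circ u^0_\tau-f\|_{L^1(V_0)}\,d\tau+{\rm const}\int_IP_r(\tau)\,d\tau.$$
The right side tends to $0$ as $r\to1$.

Finally, the parametrized manifolds $M_r=\{A^0_a(r):a\in V_0\}\subset\Omega^*$ converge in $\mathcal C^1$ to a neighborhood of $p$ in $M$. Let $\vartheta$ be a smooth $(N,m-1)$-form supported near $p$. Since $F\,\bar\partial\vartheta=d(F\vartheta)$ on $\Omega^*$, Stokes' theorem gives
$$\int_Mf\,\bar\partial\vartheta=\lim_{r\to1}\int_{M_r}F\,\bar\partial\vartheta=0.$$
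Thus $f$ is CR near $p$, and Theorem 1.1 is proved. $\square$

## References

[B] J.-M. Bony, *Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés*, Ann. Inst. Fourier 19 (1969).

[BI] J. Bros and D. Iagolnitzer, *Tuboïdes dans $\mathbb C^n$ et généralisation d'un théorème de Cartan et Grauert*, Ann. Inst. Fourier 26 (1976).

[BRT] M. S. Baouendi, L. P. Rothschild and J.-M. Trépreau, *On the geometry of analytic discs attached to real manifolds*, J. Differential Geom. 39 (1994).

[C] E. M. Chirka, *Complex analytic sets*, Kluwer, 1989.

[CS] E. M. Chirka and E. L. Stout, *Removable singularities in the boundary*, Aspects of Mathematics E26, Vieweg, 1994, 43–104.

[DS] T.-C. Dinh and F. Sarkis, *Wedge removability of metrically thin sets and application to the CR-meromorphic extension*, Math. Z. 238 (2001); arXiv:math/9806142.

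[G] J. Globevnik, *Perturbation by analytic discs along maximal real submanifolds of $\mathbb C^N$*, Math. Z. 217 (1994).

[J1] B. Jöricke, *Deformation of CR-manifolds, minimal points and CR-manifolds with the microlocal analytic extension property*, J. Geom. Anal. 6 (1996).

[J2] B. Jöricke, *Envelopes of holomorphy and holomorphic discs*, Invent. Math. 178 (2009); arXiv:0811.0140.

[LP] F. Lárusson and E. A. Poletsky, *Plurisubharmonic subextensions as envelopes of disc functionals*, Michigan Math. J. 62 (2013); arXiv:1201.5875.

[M1] J. Merker, *Global minimality of generic manifolds and holomorphic extendibility of CR functions*, Internat. Math. Res. Notices (1994); arXiv:math/0411592.

[M2] J. Merker, *On removable singularities for CR functions in higher codimension*, Internat. Math. Res. Notices (1997); arXiv:math/0411611.

[MP] J. Merker and E. Porten, *On wedge extendability of CR-meromorphic functions*, Math. Z. 241 (2002); arXiv:math/0006178.

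[MP1] J. Merker and E. Porten, *On removable singularities for integrable CR functions*, Indiana Univ. Math. J. 48 (1999); arXiv:math/9902040.

[MP2] J. Merker and E. Porten, *Metrically thin singularities of integrable CR functions*, Internat. J. Math. 11 (2000); arXiv:math/9906056.

[MP3] J. Merker and E. Porten, *Holomorphic extension of CR functions, envelopes of holomorphy, and removable singularities*, Int. Math. Res. Surveys (2006), Art. ID 28295; arXiv:math/0701531.

[Tu] A. E. Tumanov, *Connections and propagation of analyticity for CR functions*, Duke Math. J. 73 (1994).
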